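# Counting Galois cohomology classes without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberts found the growth rate of the number of cocycles of bounded discriminant with values in a finite abelian Galois module. His proof and the later ones rest on Poitou–Tate duality, Artin $L$-functions and a Tauberian theorem. We give a short proof that uses none of these and no class field theory. Kummer theory shows that ramification can be prescribed freely outside a finite set of primes, and what remains is a count of ideals. The same idea proves Alberts's more general "Asymptotic Wiles Theorem", in the stronger form due to Alberts and O'Dorney, again without duality.

## 1. Introduction

Let $K$ be a number field, $\Gamma=\operatorname{Gal}(\bar K/K)$, and let $N$ denote the absolute norm. All cocycles and homomorphisms on Galois groups are continuous.

Let $G\subset S_n$ be transitive, let $T\ne1$ be an abelian normal subgroup of $G$, and let $\pi:\Gamma\to G$ be a homomorphism. Then $\Gamma$ acts on $T$ by conjugation. For $f\in Z^1(K,T)$, the map $f*\pi:g\mapsto f(g)\pi(g)$ is a homomorphism $\Gamma\to G\subset S_n$. Let $\Delta(f)$ be the norm of the discriminant of the corresponding étale $K$-algebra of degree $n$.

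Put $\operatorname{ind}(t)=n-\#\{\text{orbits of }t\}$, and let $a$ be the minimum of $\operatorname{ind}$ on $T\smallsetminus\{1\}$. Let $b$ be the number of orbits of $\Gamma$ on $\{t\in T:\operatorname{ind}(t)=a\}$ under the action
$$g\cdot t=\pi(g)\,t^{\operatorname{cyc}(g)^{-1}}\pi(g)^{-1},\tag{1}$$
where $\operatorname{cyc}$ is the cyclotomic character.

**Theorem A** (Alberts [A1, Theorem 1.4, Corollary 1.5]). *As $X\to\infty$,*
$$\#\{f\in Z^1(K,T):\Delta(f)<X\}\asymp X^{1/a}(\log X)^{b-1}.$$
*If $\pi(\Gamma)T=G$, the same estimate holds for the number of such $f$ with $f*\pi$ surjective.*

Alberts deduces this from his Asymptotic Wiles Theorem [A1, Theorem 4.7], an asymptotic formula for general "Frobenian" orderings and local conditions. That result is contained in Theorem B, stated in §4.

### Previous proofs

Wright [Wr] counted abelian extensions using class field theory. For general modules, Alberts uses the Greenberg–Wiles formula and Möbius inversion to write the generating series as a sum of Euler products indexed by a dual Selmer group. He continues these analytically, applies Delange's Tauberian theorem, and shows that the main terms do not cancel. An appendix to [A1] sketches an alternative due to Wood, based on the global fundamental class.

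The simplest proof I know is that of Alberts and O'Dorney [AO]. They replace the first step by Poisson summation on adelic cohomology, which rests on local Tate duality and the Poitou–Tate sequence. They also weaken the hypotheses and obtain an asymptotic formula in Theorem A. Darda and Yasuda [DY] describe the leading constant, and Alberts [A2] obtains power savings, both by the same Poisson formula.

### What is new

The theorems are known; the contribution is their proofs.

* **Theorem A** is proved in §§2–3 with no duality, class field theory, character sums, analytic continuation or Tauberian theorem. Only one Euler product occurs, so there is no cancellation to rule out.
* **Theorem B** is proved in §4 with no duality, Selmer group formula or adelic harmonic analysis. In full generality we use ray class fields and, like the earlier proofs, the theorems of Chebotarev and Delange. For the discriminant ordering these too are unnecessary, even for the asymptotic formula (§5).

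Apart from basic ramification theory, the proof of Theorem A uses three classical facts (see [L], [N]).

* **Class numbers** are finite.
* **Hermite's theorem.** A number field has only finitely many extensions of bounded degree unramified outside a given finite set of places.
* **Dedekind's theorem.** In a number field, the number of integral ideals of norm at most $x$ is asymptotic to $\delta x$ for some $\delta>0$.

The classes constructed in §2 are corestrictions of Kummer classes. They are essentially the "ramification sections" that Smith [Sm, §3] uses to study Selmer groups in twist families. For trivial action, McCulloh [Mc] described tame extensions by ideals and ray classes of the fields $K_m$ below, and Foster and Agboola [Ag] used this for counting. Koymans and Pagano [KP] count nilpotent extensions by a related parametrization. Our point is that this circle of ideas can replace duality for every finite module.

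## 2. Ramification can be prescribed freely

In this section $T$ is any nonzero finite $\Gamma$-module, written additively, and $e$ is its exponent. Put
$$M=\operatorname{Hom}(\mu_e,T),\qquad (gm)(\zeta)=g\,m(g^{-1}\zeta).$$
For $m\in M$, let $\Gamma_m$ be its stabilizer and $K_m$ the fixed field of $\Gamma_m$.

Fix a finite Galois extension $F/K$ such that $\Gamma_F=\operatorname{Gal}(\bar K/F)$ acts trivially on $T$ and $\mu_e$. Fix a finite set $S$ of places of $K$ containing the infinite places, the primes dividing $e$, and the primes ramified in $F$. Call $S$ *large* if the ring of $S$-integers of every $K_m$ is a principal ideal domain. Since class numbers are finite, $S$ becomes large after we add finitely many primes, and it stays large if we add more.

For each $p\notin S$, fix a prime $P$ of $\bar K$ above $p$. It has a decomposition group $D_p$, an inertia group $I_p\subset\Gamma_F$, a Frobenius element $\operatorname{Fr}_p\in\operatorname{Gal}(F/K)$, and a valuation $v_P$ with $v_P(F^\times)=\mathbb Z$. Let $M_p$ be the subgroup of $M$ fixed by $D_p$, or equivalently by $\operatorname{Fr}_p$.

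The tame character is the surjective $D_p$-equivariant homomorphism $t_p:I_p\to\mu_e$ satisfying
$$\tau(x^{1/e})/x^{1/e}=t_p(\tau)^{v_P(x)}\qquad(\tau\in I_p,\ x\in F^\times).\tag{2}$$
Wild inertia has order prime to $e$ and tame inertia is procyclic. So every homomorphism $I_p\to T$ factors uniquely through $t_p$.

The restriction of a cocycle $f$ to $\Gamma_F$ is a homomorphism that depends only on the class of $f$. The cocycle relation gives
$$f(g\tau g^{-1})=g\,f(\tau)\qquad(g\in\Gamma,\ \tau\in\Gamma_F).\tag{3}$$
Hence $f|_{I_p}=(\partial_pf)\circ t_p$ for a unique $\partial_pf\in M$, the *residue* of $f$ at $p$. It lies in $M_p$ by (3), and it vanishes for almost all $p$. We obtain a homomorphism
$$\partial:H^1(K,T)\longrightarrow R:=\bigoplus_{p\notin S}M_p .$$

**Proposition 1.** *The kernel of $\partial$ is finite. If $S$ is large, then $\partial$ is surjective.*

*Proof.* Suppose $\partial f=0$. By (3), $f|_{\Gamma_F}$ kills every conjugate of every $I_p$ with $p\notin S$. It therefore cuts out an extension of $F$ of degree at most $|T|$, unramified outside $S$. By Hermite's theorem there are finitely many possibilities for $f|_{\Gamma_F}$. A cocycle is determined by this restriction and its values on coset representatives of $\Gamma_F$. So the kernel is finite.

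For surjectivity, fix $m\in M$ and let $O=\Gamma m$ be its orbit. Let $\Gamma$ act on tuples $x\in(\bar K^\times)^O$ by $(gx)_{gu}=g(x_u)$. Then the homomorphism
$$\operatorname{ev}:\mu_e^{\,O}\to T,\qquad(\zeta_u)\mapsto\sum_{u\in O}u(\zeta_u)$$
is $\Gamma$-equivariant.

An element $\alpha\in K_m^\times$ defines a $\Gamma$-invariant tuple by $\alpha_{gm}=g\alpha$. Choose a tuple $\beta$ with $\beta_u^e=\alpha_u$ for all $u$. Then $g\mapsto\operatorname{ev}(g\beta/\beta)$ is a cocycle, and changing $\beta$ changes it by a coboundary. This defines a homomorphism
$$k_m:K_m^\times\to H^1(K,T).$$
Since $I_p$ fixes $O$ pointwise, (2) gives
$$\partial_p\,k_m(\alpha)=\sum_{u\in O}v_P(\alpha_u)\,u\qquad\text{for every }p\notin S.\tag{4}$$

Now fix $p\notin S$ and suppose $m\in M_p$, so that $D_p\subset\Gamma_m$. Let $\alpha$ generate the prime $\mathfrak q=P\cap K_m$ in the $S$-integers of $K_m$. By (4), $k_m(\alpha)$ has residue $0$ at every other prime outside $S$.

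The valuation $v_P(g\alpha)$ is $1$ if $g^{-1}P$ lies above $\mathfrak q$, and $0$ otherwise. The primes above $\mathfrak q$ form the orbit $\Gamma_mP$. So the first case occurs exactly when $g^{-1}\in\Gamma_mD_p=\Gamma_m$, that is, when $gm=m$. By (4), $\partial_pk_m(\alpha)=m$. Thus the image of $\partial$ contains every summand $M_p$. ∎

## 3. Proof of Theorem A

For a Dirichlet series $Y(s)=\sum y(d)d^{-s}$, write $Y[x]=\sum_{d\le x}y(d)$. Say that $Y$ has *mean* $\delta$ if $Y[x]=(\delta+o(1))x$ and $\sum_{d\le x}|y(d)|=O(x)$. By Dedekind's theorem, the zeta function of a number field has a positive mean.

**Lemma 2.** *Let $a,b\ge1$ be integers. Suppose that $Y_1,\dots,Y_b$ have means $\delta_1,\dots,\delta_b$, and that $C(s)=\sum c(d)d^{-s}$ converges absolutely at $s=1/a$. Then $Z(s)=C(s)\,Y_1(as)\cdots Y_b(as)$ satisfies*
$$Z[X]=\Big(\frac{C(1/a)\,\delta_1\cdots\delta_b}{a^{b-1}(b-1)!}+o(1)\Big)X^{1/a}(\log X)^{b-1}.$$

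*Proof.* Let $z_j(d)$ be the coefficients of $Y_1\cdots Y_j$. We claim that
$$\sum_{d\le x}z_j(d)=\Big(\frac{\delta_1\cdots\delta_j}{(j-1)!}+o(1)\Big)x(\log x)^{j-1},\qquad \sum_{d\le x}|z_j(d)|\ll x(\log 2x)^{j-1}.$$
For $j=1$ this is the hypothesis. If it holds for $j$, partial summation gives
$$\sum_{d\le x}\frac{z_j(d)}d=\Big(\frac{\delta_1\cdots\delta_j}{j!}+o(1)\Big)(\log x)^{j},\qquad\sum_{d\le x}\frac{|z_j(d)|}d\ll(\log 2x)^j .$$
For each $\varepsilon>0$ we have $|Y_{j+1}[y]-\delta_{j+1}y|\le\varepsilon y+O_\varepsilon(1)$. Inserting this in
$$\sum_{d\le x}z_{j+1}(d)=\sum_{d\le x}z_j(d)\,Y_{j+1}[x/d]$$
proves the first claim for $j+1$. Taking absolute values in the convolution proves the second.

Finally, $Z[X]=\sum_d c(d)\,(Y_1\cdots Y_b)[(X/d)^{1/a}]$. After division by $X^{1/a}(\log X)^{b-1}$, the $d$-th term is $O(|c(d)|d^{-1/a})$, uniformly for $X\ge2$. Dominated convergence finishes the proof. ∎

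Return to the setting of Theorem A. Let $F$ be generated by $\mu_e$ and the fixed field of $\ker\pi$, and take $S$ large. Evaluation at a primitive $e$-th root of unity identifies $M$ with the set $T$ under the action (1). So $\operatorname{ind}$ becomes a $\Gamma$-invariant function on $M$, and $A=\{m:\operatorname{ind}(m)=a\}$ has $b$ orbits. Choose representatives $m_1,\dots,m_b$.

**Step 1: reduction to residues.** For $r=(r_p)\in R$, put $\|r\|=\prod_{p\notin S}Np^{\operatorname{ind}(r_p)}$.

If $p\notin S$, then $\pi$ is trivial on $I_p$. So $(f*\pi)(I_p)$ is the cyclic group $(\partial_pf)(\mu_e)$, and the ramification is tame. By the tame discriminant formula, the exponent of $p$ in the discriminant is $n$ minus the number of orbits of this group, which is $\operatorname{ind}(\partial_pf)$. At a prime of $S$ the exponent is bounded in terms of $n$ and $K_p$. Hence
$$\|\partial f\|\le\Delta(f)\ll\|\partial f\|.$$

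There are finitely many coboundaries. By Proposition 1, $\partial:Z^1(K,T)\to R$ is therefore surjective with finite kernel. So the first assertion of the theorem follows from
$$\#\{r\in R:\|r\|\le X\}\asymp X^{1/a}(\log X)^{b-1}.\tag{5}$$

**Step 2: counting residues.** Define the Dirichlet series $C$ by
$$\sum_{r\in R}\|r\|^{-s}=\prod_{p\notin S}\ \sum_{m\in M_p}Np^{-\operatorname{ind}(m)s}=C(s)\prod_{i=1}^b\zeta_{K_{m_i}}(as).$$
Let $p\notin S$. The primes of $K_{m_i}$ above $p$ correspond to the cycles of $\operatorname{Fr}_p$ on the orbit $\Gamma m_i$, and their residue degrees are the cycle lengths. Let $j$ be the number of fixed points of $\operatorname{Fr}_p$ on $A$. With $z=Np^{-s}$, the Euler factor of $C$ at $p$ is
$$\Big(\sum_{m\in M_p}z^{\operatorname{ind}(m)}\Big)\prod_{\text{cycles }\gamma\subset A}\big(1-z^{a|\gamma|}\big)=(1+jz^a+\cdots)(1-jz^a+\cdots)\equiv1\pmod{z^{a+1}}.$$
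Only finitely many polynomials occur here, and $\sum_pNp^{-(a+1)/a}$ converges. So $C$ converges absolutely at $s=1/a$. Every Euler factor of $C$, including those at primes of $S$, is positive there. Hence $C(1/a)>0$, and Lemma 2 gives (5).

**Step 3: surjectivity.** Suppose $\pi(\Gamma)T=G$. Infinitely many primes split completely in $F$, since otherwise $\zeta_F(1)$ would converge, contrary to Dedekind's theorem. Choose distinct such primes $p(m)\notin S$, one for each $m\in M$. Then $M_{p(m)}=M$.

Consider the $r\in R$ with $r_{p(m)}=m$ for all $m$. Their number also satisfies (5), by Step 2 with the primes $p(m)$ added to $S$. If $\partial f$ is such an $r$, then the image of $f*\pi$ contains every $m(\mu_e)$, and so contains $T$. It also maps onto $G/T$, so it equals $G$. This proves the lower bound in the second assertion, and the upper bound follows from the first. ∎

## 4. General orderings and local conditions

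Let $T,F,S$ be as in §2, and put
$$\Omega=\{(\sigma,m)\in\operatorname{Gal}(F/K)\times M:\sigma m=m\}.$$
A function on $\Omega$ is *invariant* if it is unchanged by $(\sigma,m)\mapsto(g\sigma g^{-1},gm)$. By (3), its value at $(\operatorname{Fr}_p,\partial_pf)$ is then independent of the choice of $P$.

A *Frobenian height* on $H^1(K,T)$ is a function
$$H(f)=\prod_{v\in S}h_v(f_v)\prod_{p\notin S}Np^{\,w(\operatorname{Fr}_p,\,\partial_pf)},$$
where $f_v$ is the localization of $f$ at $v$, and

* each $h_v:H^1(K_v,T)\to\{1,2,\dots,\infty\}$ is arbitrary;
* $w:\Omega\to\{0,1,\dots,\infty\}$ is invariant, and $w(\sigma,m)=0$ exactly when $m=0$.

The value $\infty$ imposes a local condition, and terms involving it are omitted from Dirichlet series. Put
$$a=\min_{m\ne0}w(\sigma,m),\qquad b=\frac{\#\{(\sigma,m)\in\Omega:w(\sigma,m)=a\}}{[F:K]} .$$

**Theorem B** ([A1, Theorem 4.7], [AO, Theorem 1.1]). *Suppose that some class has finite height. If $a<\infty$, there is a constant $c>0$ such that*
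$$\#\{f\in H^1(K,T):H(f)<X\}\sim c\,X^{1/a}(\log X)^{b-1}.$$
*If $a=\infty$, only finitely many classes have finite height.*

**Comparison with the original statements.** The cited theorems count the classes with $f_v\in L_v$ for all $v$, ordered by the norm of an ideal $\operatorname{inv}(f)$. For $p\notin S$, inflation–restriction gives
$$0\to H^1_{\rm ur}(K_p,T)\to H^1(K_p,T)\xrightarrow{\ \partial_p\ }M_p\to0,\qquad|H^1_{\rm ur}(K_p,T)|=|H^0(K_p,T)|.$$
Outside a finite set $S$, they assume that $L_p$ is a union of cosets of $H^1_{\rm ur}$ including the trivial one. They also assume that the exponent of $p$ in $\operatorname{inv}(f)$ depends only on $f|_{I_p}$, and vanishes exactly when $f$ is unramified. So both data are functions of the residue. Their Frobenian hypothesis says that these functions depend on $p$ only through $\operatorname{Fr}_p$.

Define $w$ and $h_v$ from $\operatorname{inv}$ on the allowed local classes, and as $\infty$ on the others. The exact sequence shows that $a$ and $b$ are their invariants $a_{\rm inv}(\mathcal L)$ and $b_{\rm inv}(\mathcal L)$ when $a<\infty$. In [A1] the $L_v$ are subgroups, so $0$ has finite height. In [AO], the existence of a class of finite height is the "viability" hypothesis.

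### Two analytic facts

Here $b$ need not be an integer, and we use two standard theorems in place of Lemma 2. "Holomorphic on a closed half-plane" means holomorphic on a neighbourhood of it.

**Chebotarev's theorem, analytic form** [N, Ch. 7]. If $\rho$ is a class function on $\operatorname{Gal}(F/K)$ with average $\langle\rho\rangle$, then
$$\sum_{p\notin S}\rho(\operatorname{Fr}_p)Np^{-s}-\langle\rho\rangle\log\frac1{s-1}$$
extends holomorphically to $\operatorname{Re}s\ge1$.

**Delange's theorem** [De]; see also [N, Appendix II] and [PTZ]. Suppose that a Dirichlet series $Z$ with nonnegative coefficients converges for $\operatorname{Re}s>s_0>0$, and equals there a finite sum
$$E(s)(s-s_0)^{-b}+\sum_jE_j(s)(s-s_0)^{-b_j}.$$
Suppose that $b>0$ and $\operatorname{Re}b_j<b$, that $E$ and the $E_j$ are holomorphic on $\operatorname{Re}s\ge s_0$, and that $E(s_0)>0$. Then $Z[X]\sim cX^{s_0}(\log X)^{b-1}$ for some $c>0$.

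### Proof of Theorem B

If $a=\infty$, the classes of finite height lie in the finite group $\ker\partial$. Assume $a<\infty$.

We may enlarge $S$, and then enlarge $F$ to any finite Galois extension of $K$ unramified outside $S$, without changing $H$, $a$ or $b$. Fix a class $f_0$ of finite height, and take $S$ large and such that $\partial f_0=0$.

**Step 1: the places in $S$.** Let $\lambda$ be the localization map from $H^1(K,T)$ to the finite group $V=\prod_{v\in S}H^1(K_v,T)$. Put $B=V/\lambda(\ker\partial)$, and write $\bar y$ for the image of $y\in V$ in $B$.

By Proposition 1, $\phi(\partial f)=\overline{\lambda(f)}$ defines a homomorphism $\phi:R\to B$. By the definition of $B$, the map
$$(\lambda,\partial):H^1(K,T)\longrightarrow\{(y,r)\in V\times R:\bar y=\phi(r)\}\tag{6}$$
is surjective. Its kernel has some finite order $\kappa$.

To compute $\phi$, consider the homomorphism $K_m^\times\to B$ given by $\alpha\mapsto\overline{\lambda(k_m(\alpha))}$. It kills the $S$-units, by (4). Since $S$ is large, it induces a homomorphism $\psi_m$ on the fractional ideals of $K_m$ prime to $S$.

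It also kills every $\alpha$ that is an $e$-th power at all places above $S$. Indeed, let $D_v$ be a decomposition group at $v\in S$. For one $u$ in each $D_v$-orbit in $O$, we can choose the root $\beta_u$ to be fixed by $D_v\cap\Gamma_u$. Transporting these roots by $D_v$ gives a $D_v$-invariant tuple $\beta$, so the cocycle vanishes on $D_v$.

Hence $\psi_m$ factors through a ray class group of $K_m$ whose modulus is supported above $S$. The proof of Proposition 1 gives
$$\phi(r)=\sum_{p\notin S}\psi_{r_p}(P\cap K_{r_p}).\tag{7}$$
Moreover $k_{gm}(g\alpha)=k_m(\alpha)$, because both come from the same tuple. So
$$\psi_{gm}(g\mathfrak a)=\psi_m(\mathfrak a).\tag{8}$$

Enlarge $F$ to contain the corresponding ray class fields. By Artin reciprocity, $\psi_m$ becomes a homomorphism $\operatorname{Gal}(F/K_m)\to B$, which we write as $\sigma\mapsto\psi(\sigma,m)$. By (8), $\psi$ is an invariant function on $\Omega$. If $m\in M_p$, then $P\cap K_m$ has degree one over $p$, so $\psi_m(P\cap K_m)=\psi(\operatorname{Fr}_p,m)$.

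**Step 2: Euler products.** Put $h(y)=\prod_{v\in S}h_v(y_v)$. Detect the condition $\bar y=\phi(r)$ in (6) with the characters $\chi$ of the finite group $B$. By (7),
$$Z(s):=\sum_fH(f)^{-s}=\frac{\kappa}{|B|}\sum_\chi\Big(\sum_{y\in V}\chi(-\bar y)\,h(y)^{-s}\Big)Z_\chi(s),\tag{9}$$
where
$$Z_\chi(s)=\prod_{p\notin S}\ \sum_{m\in M_p}\chi\big(\psi(\operatorname{Fr}_p,m)\big)\,Np^{-w(\operatorname{Fr}_p,m)s}.$$
All these series converge absolutely for $\operatorname{Re}s>1/a$. Define the class function
$$\rho_\chi(\sigma)=\sum_{m:\ w(\sigma,m)=a}\chi\big(\psi(\sigma,m)\big),$$
and let $b_\chi$ be its average. The summands are roots of unity, so
$$\text{either}\quad\rho_\chi=\rho_1\text{ and }b_\chi=b,\qquad\text{or}\quad\operatorname{Re}b_\chi<b.\tag{10}$$

Multiply the Euler factor of $Z_\chi$ at $p$ by $\exp(-\rho_\chi(\operatorname{Fr}_p)Np^{-as})$. The result is $1+O(Np^{-(a+1)\operatorname{Re}s})$, so the product of these modified factors is holomorphic for $\operatorname{Re}s>1/(a+1)$. For $\chi=1$ it is positive at $s=1/a$. Chebotarev's theorem now gives
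$$Z_\chi(s)=E_\chi(s)\,(s-1/a)^{-b_\chi},$$
with $E_\chi$ holomorphic on $\operatorname{Re}s\ge1/a$ and $E_1(1/a)>0$.

By (9), (10) and Delange's theorem, it remains to show that the limit of $(s-1/a)^bZ(s)$ as $s\downarrow1/a$ is positive.

**Step 3: positivity.** This limit cannot increase when we discard classes. Discard those with $\lambda(f)\ne\lambda(f_0)$, and replace every value $w>a$ by $\infty$. This gives a Frobenian height with the same $a$, $b$ and $\rho_\chi$. Since $\overline{\lambda(f_0)}=0$, the right side of (9) becomes
$$\frac{\kappa}{|B|}\,H(f_0)^{-s}\sum_\chi\ \prod_{p\notin S}\big(1+\rho_\chi(\operatorname{Fr}_p)Np^{-as}\big).$$
By Step 2, the trivial character contributes a positive amount to the limit. By (10), every other character contributes either the same amount or zero. ∎

## 5. The asymptotic formula for the discriminant is elementary

The function $\Delta$ is a Frobenian height with $w(\sigma,m)=\operatorname{ind}(m)$. This follows from Step 1 of §3, because cohomologous cocycles give conjugate homomorphisms $f*\pi$, both globally and locally. The two definitions of $b$ agree by Burnside's lemma. So Theorem B sharpens the first estimate of Theorem A to an asymptotic formula.

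In this case, and whenever $w$ depends only on $m$, the proof needs no class field theory or complex analysis. Stop Step 1 of §4 at (8), and write $\psi_m(P\cap K_m)$ in place of $\psi(\operatorname{Fr}_p,m)$. Then (9) still holds.

Let $m_1,\dots,m_b$ represent the orbits on which $w=a$. The map $gm_i\mapsto g^{-1}P\cap K_{m_i}$ is a bijection from the fixed points of $\operatorname{Fr}_p$ in $\Gamma m_i$ to the primes of $K_{m_i}$ of degree one over $p$. By (8), it preserves the values of $\psi$. Comparing Euler factors as in §3 therefore gives
$$Z_\chi(s)=C_\chi(s)\prod_{i=1}^bL(as,\chi\circ\psi_{m_i}),$$
where $C_\chi$ converges absolutely at $1/a$ and $C_1(1/a)>0$. Here the $L$-series are sums over the ideals of $K_{m_i}$ prime to $S$.

Weber's extension of Dedekind's lattice point count says that each ray class contains $(\delta+o(1))x$ integral ideals of norm at most $x$, with $\delta>0$ independent of the class [L, Ch. VI, §3]. So each $L$-series has a mean, which is positive for the trivial character and zero otherwise. Lemma 2, applied to each term of (9), gives
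$$Z[X]=(c+o(1))X^{1/a}(\log X)^{b-1}.$$
After discarding classes as in Step 3 of §4, each term of (9) either equals the term for $\chi=1$ or contains an $L$-series of mean zero. Hence $c>0$.

## References

[A1] B. Alberts, *Statistics of the first Galois cohomology group: a refinement of Malle's conjecture*, Algebra & Number Theory 15 (2021), 2513–2569; arXiv:1907.06289.

[A2] B. Alberts, *Power savings for counting (twisted) abelian extensions of number fields*, arXiv:2402.03475.

[Ag] A. Agboola, *On counting rings of integers as Galois modules*, J. reine angew. Math. 663 (2012); arXiv:0811.3452. This includes an account of K. Foster's thesis.

[AO] B. Alberts and E. O'Dorney, *Harmonic analysis and statistics of the first Galois cohomology group*, Res. Math. Sci. 8 (2021); corrected version, arXiv:2102.11223.

[De] H. Delange, *Généralisation du théorème de Ikehara*, Ann. Sci. École Norm. Sup. (3) 71 (1954), 213–242.

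[DY] R. Darda and T. Yasuda, *Torsors for finite group schemes of bounded height*, arXiv:2207.03642.

[KP] P. Koymans and C. Pagano, *On Malle's conjecture for nilpotent groups*, Trans. Amer. Math. Soc. Ser. B 10 (2023).

[L] S. Lang, *Algebraic Number Theory*, 2nd ed., Springer, 1994.

[Mc] L. McCulloh, *Galois module structure of abelian extensions*, J. reine angew. Math. 375/376 (1987), 259–306.

[N] W. Narkiewicz, *Elementary and Analytic Theory of Algebraic Numbers*, 3rd ed., Springer, 2004.

[PTZ] L. Pierce, C. Turnage-Butterbaugh and A. Zaman, *A guide to Tauberian theorems for arithmetic applications*, arXiv:2504.16233.

[Sm] A. Smith, *The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I*, arXiv:2207.05674.

[Wr] D. Wright, *Distribution of discriminants of abelian extensions*, Proc. London Math. Soc. (3) 58 (1989), 17–50.
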